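\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\ext}{ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\title{Uniform hypergraphs of girth $6$ and $8$ from arbitrary point sets in generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\ext_r(N,g)$ for the largest size of an $r$-uniform hypergraph with $N$ vertices and no cycle shorter than $g$. Parvatov used an iterated substitution to bound $\ext_r(N,6)$ and $\ext_r(N,8)$ from below by $N^{\frac{11}{8}-\frac{c}{\sqrt{\log N}}}$ and $N^{\frac{11}{9}-\frac{d}{\sqrt{\log N}}}$. We give a short proof of the stronger bounds $\Omega(N^{\frac{11}{8}})$ and $\Omega(N^{\frac{11}{9}})$ for every fixed $r\geq2$. It takes any $N$ points of one generalized polygon, cuts the lines into $r$-element pieces and counts incidences.
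\end{abstract}

\section{Introduction}

A \emph{hypergraph} consists of a finite set of vertices and a set of its subsets, called edges. It is \emph{$r$-uniform} when all edges have size $r$. For $k\geq2$, distinct vertices $p_0,\ldots,p_{k-1}$ and distinct edges $e_0,\ldots,e_{k-1}$ form a \emph{cycle of length $k$} when $p_i,p_{i+1}\in e_i$ for all $i$ modulo $k$. A hypergraph has \emph{girth at least $g$} when none of its cycles is shorter than $g$. Among $r$-uniform hypergraphs with this property and with $N$ vertices, let $\ext_r(N,g)$ be the largest number of edges. In asymptotic statements $r$ is fixed and $N\to\infty$.

For $r\geq3$ the upper bounds $\ext_r(N,6)=o(N^{\frac32})$ and $\ext_r(N,8)=O(N^{\frac43})$ come from \cite{CFSZ} and \cite{GL}. Probabilistic methods give $\ext_r(N,g)=\Omega(N^{\frac{g-1}{g-2}}(\log N)^{\frac{1}{g-2}})$, see \cite{ST}, and linear codes give $\ext_r(N,6)=\Omega(N^{\frac43})$, see \cite{HTT}. Parvatov \cite{P} found constants $c,d>0$ such that, for every $r\geq2$ and all large $N$,
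\begin{equation}\label{eq_P}
\ext_r(N,6)\geq N^{\frac{11}{8}-\frac{c}{\sqrt{\log_2N}}},\qquad
\ext_r(N,8)\geq N^{\frac{11}{9}-\frac{d}{\sqrt{\log_2N}}}.
\end{equation}
That proof substitutes generalized polygons into the lines of larger ones, through an unbounded number of levels, and then fits the parameters to $N$ by induction. We prove \eqref{eq_P} with one polygon and no induction, and the error terms in the exponents disappear (Theorems \ref{th_1} and \ref{th_2}). The only result quoted in the proof is the classical existence of the two families of polygons that \cite{P} also starts from.

Two ideas are borrowed. Cutting lines into disjoint $r$-element sets is the basic construction of \cite{P}; it is applied there to all points of a hexagon and gives the exponent $\frac43$. Discarding part of a polygon in order to lower degrees is standard in the study of cages, see \cite{GH}. The closest such construction is that of Araujo-Pardo, Kiss and Sz\H{o}nyi \cite[Section 3.1]{AKS}, who select points and lines by their distances from a fixed incident pair and obtain biregular induced subgraphs. With one degree set equal to $r$, their graphs can be read as hypergraphs with $rq^8$ or $rq^9$ vertices and $q^{11}$ edges. So the orders of magnitude in our theorems are implicit in their construction. What we add is that no selection, and hence no analysis of distances, is needed: once the lines are cut, \emph{every} set of points of the right size works.

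\section{Two observations on cutting lines}

Fix integers $r\geq2$ and $g\geq3$. Let $\Gamma$ be a bipartite graph of girth at least $2g$ with color classes $P$ and $L$, whose elements we call \emph{points} and \emph{lines}. Assume that all points have the same degree $D\geq1$.

Take any set $X$ of $N$ points. For a line $\ell$, let $X_\ell$ be the set of its neighbors in $X$. Choose $\lfloor|X_\ell|/r\rfloor$ pairwise disjoint $r$-element subsets of $X_\ell$ and call them the \emph{pieces} of $\ell$. Let $\mathcal H=(X,E)$ be the $r$-uniform hypergraph whose edges are the pieces of all lines. Since $\Gamma$ has no $4$-cycle, two lines have at most one common neighbor, so each edge is a piece of exactly one line.

\paragraph*{First observation}
The girth of $\mathcal H$ is at least $g$. (This is a special case of the observations in \cite[Section 2]{P}; see also \cite{ET}.) Let $p_0,\ldots,p_{k-1}$ and $e_0,\ldots,e_{k-1}$ form a cycle of $\mathcal H$, and let $e_i$ be a piece of $\ell_i$. The distinct edges $e_{i-1}$ and $e_i$ both contain $p_i$, while the pieces of one line are disjoint. Hence $\ell_{i-1}\neq\ell_i$. Also $p_i\neq p_{i+1}$. Therefore the closed walk
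\[
p_0,\ \ell_0,\ p_1,\ \ell_1,\ \ldots,\ p_{k-1},\ \ell_{k-1},\ p_0
\]
traces a subgraph of $\Gamma$ with at most $2k$ vertices, each of degree at least $2$. Such a subgraph contains a cycle, so $2k\geq2g$.

\paragraph*{Second observation}
The pieces of $\ell$ cover all but fewer than $r$ elements of $X_\ell$, and each point of $X$ lies in exactly $D$ of the sets $X_\ell$. Consequently
\[
r|E|\geq\sum_{\ell\in L}\big(|X_\ell|-r\big)=DN-r|L|.
\]
The right side is at least $DN/2$ when $N\geq2r|L|/D$. Together, the two observations prove the following.

\begin{lem}\label{lem_1}
Let $r\geq2$ and $g\geq3$. Suppose that a bipartite graph with color classes $P,L$ has girth at least $2g$, and that all vertices in $P$ have degree $D\geq1$. Then
\[
\ext_r(N,g)\geq\frac{DN}{2r}\quad\text{for every integer $N$ with}\quad\frac{2r|L|}{D}\leq N\leq|P|.
\]
\hfill$\square$
\end{lem}

\section{Hypergraphs from generalized hexagons}

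\paragraph{The polygon}
For every prime power $q$ there is a generalized hexagon of order $(q,q^3)$, see \cite{Thas,VM}. All we need is that its incidence graph is bipartite of girth $12$, with
\[
D=1+q^3,\qquad |P|=(1+q)(1+q^4+q^8),\qquad |L|=(1+q^3)(1+q^4+q^8).
\]
Here $D>q^3$, $|P|>q^9$ and $|L|/D\leq2q^8$. Lemma \ref{lem_1} therefore gives
\begin{equation}\label{eq_6}
\ext_r(N,6)\geq\frac{q^3N}{2r}\quad\text{whenever}\quad 4rq^8\leq N\leq q^9.
\end{equation}

\paragraph{The lower bound for $\ext_r(N,6)$}
Write $N=4rx^8$ with $x$ real, and let $N$ be so large that $x\geq2^{11}r$. Let $q$ be the power of $2$ with $x/2<q\leq x$. Then $4rq^8\leq N\leq(x/2)^9<q^9$, and \eqref{eq_6} yields $\ext_r(N,6)\geq2q^3x^8>x^{11}/4$. We have proved the first result.

\begin{theorem}\label{th_1}
For each integer $r\geq2$ and all sufficiently large $N$,
\[
\ext_r(N,6)\geq\frac14\Big(\frac{N}{4r}\Big)^{\frac{11}{8}}.
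\]
\hfill$\square$
\end{theorem}

For any $c>0$, the factor $N^{-c/\sqrt{\log_2N}}=2^{-c\sqrt{\log_2N}}$ tends to zero. So Theorem \ref{th_1} implies the first inequality in \eqref{eq_P}, with any $c>0$, for every $r\geq2$ and all large $N$.

\section{Hypergraphs from generalized octagons}

For every $q=2^m$ with $m$ odd and positive there is a generalized octagon of order $(q,q^2)$, the Ree--Tits octagon, see \cite{Thas,VM}. Its incidence graph is bipartite of girth $16$, with
\[
D=1+q^2,\quad |P|=(1+q)(1+q^3+q^6+q^9),\quad |L|=(1+q^2)(1+q^3+q^6+q^9).
\]
Now $D>q^2$, $|P|>q^{10}$ and $|L|/D\leq2q^9$, so by Lemma \ref{lem_1}
\begin{equation}\label{eq_8}
\ext_r(N,8)\geq\frac{q^2N}{2r}\quad\text{whenever}\quad 4rq^9\leq N\leq q^{10}.
\end{equation}
Write $N=4rx^9$, and let $N$ be so large that $x\geq4^{11}r$. Consecutive odd powers of $2$ have ratio $4$, so one of them satisfies $x/4<q\leq x$. Then $4rq^9\leq N\leq(x/4)^{10}<q^{10}$, and \eqref{eq_8} yields $\ext_r(N,8)\geq2q^2x^9>x^{11}/8$. This is the second result.

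\begin{theorem}\label{th_2}
For each integer $r\geq2$ and all sufficiently large $N$,
\[
\ext_r(N,8)\geq\frac18\Big(\frac{N}{4r}\Big)^{\frac{11}{9}}.
\]
\hfill$\square$
\end{theorem}

Since $2^{-d\sqrt{\log_2N}}\to0$, the second inequality in \eqref{eq_P} follows, with any $d>0$.

\begin{thebibliography}{99}

\bibitem{AKS}
G.~Araujo-Pardo, Gy.~Kiss and T.~Sz\H{o}nyi,
A little more about bipartite biregular cages, block designs and generalized polygons,
arXiv:2310.12137, 2023.

\bibitem{CFSZ}
D.~Conlon, J.~Fox, B.~Sudakov and Y.~Zhao,
The regularity method for graphs with few $4$-cycles,
\emph{J. Lond. Math. Soc.} 104 (2021), 2376--2401.

\bibitem{ET}
G.~Erskine and J.~Tuite,
Small graphs and hypergraphs of given degree and girth,
arXiv:2201.07117, 2022.

\bibitem{GH}
A.~G\'acs and T.~H\'eger,
On geometric constructions of $(k,g)$-graphs,
\emph{Contrib. Discrete Math.} 3 (2008), 63--80.

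\bibitem{GL}
E.~Gy\H{o}ri and N.~Lemons,
Hypergraphs with no cycle of a given length,
\emph{Combin. Probab. Comput.} 21 (2012), 193--201.

\bibitem{HTT}
K.~Haymaker, M.~Tait and C.~Timmons,
Hypergraphs of girth 5 and 6 and coding theory,
arXiv:2404.01839, 2024.

\bibitem{P}
N.\,G.~Parvatov,
Uniform hypergraphs of girth $6$ and $8$ from generalized polygons,
arXiv:2601.06374, 2026.

\bibitem{ST}
C.~Shangguan and I.~Tamo,
Sparse hypergraphs with applications to coding theory,
\emph{SIAM J. Discrete Math.} 34 (2020), 1493--1504.

\bibitem{Thas}
J.\,A.~Thas,
Generalized polygons,
in: F.~Buekenhout (ed.), \emph{Handbook of Incidence Geometry}, North-Holland, 1995, 383--431.

\bibitem{VM}
H.~Van Maldeghem,
\emph{Generalized Polygons}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
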